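\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Viscous Heating in Objective Molecular Dynamics of Hard Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider $N\ge2$ elastic hard spheres in dimension $d\ge2$ with Lees--Edwards boundary conditions. This is the Newtonian system behind the shear flow solutions of the Boltzmann equation; it has no noise and no thermostat. We prove that for every nonzero shear rate the thermal energy is unbounded along almost every trajectory. The gas need not be dilute and the initial energy is arbitrary. As a consequence the Liouville equation has no nontrivial time-periodic solution which decays at high energy. The proof gives no rate of growth.
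\end{abstract}
\maketitle

\section{Introduction}

A fluid warms up when it is sheared. In continuum mechanics this is built into the sign of the viscosity, and in kinetic theory it comes from the irreversibility of the collision operator. Newton's equations have no such mechanism: they are reversible, and a collision in a sheared gas can lower the energy as well as raise it. The purpose of this paper is to derive unbounded heating from Newton's equations alone.

The natural setting is the objective molecular dynamics of Dumitric\u{a}, James and Dayal \cite{DJ07,DJ10}. For simple shear it reduces to the boundary conditions of Lees and Edwards \cite{LE}. Let $\alpha,\beta$ be the first two coordinate vectors of $\R^d$ and let $A=\mu\,\alpha\otimes\beta$, where $\mu\ne0$ is the shear rate. One follows $N$ spheres of diameter $\sigma$ with centres $q_i$ and velocities $v_i$, together with their images
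\[
q_i(t)+(\Id+tA)m,\qquad m\in\Z^d .
\]
This infinite configuration solves the hard sphere equations exactly. Its macroscopic velocity field is $z\mapsto Az$, and its thermal energy per cell, in the frame of the centre of mass, is
\begin{equation}\label{energy}
\theta=\frac12\sum_{i=1}^N|v_i-Aq_i|^2 .
\end{equation}
For all $N,d\ge2$, $0<\sigma<\frac12$ and $\mu\neq0$ we prove a result on trajectories (A) and deduce one on densities (B).
\begin{itemize}
\item[A)] The energy $\theta$ is unbounded along almost every trajectory (Theorem~\ref{main}).
\item[B)] No nontrivial solution of the Liouville equation decays at high energy uniformly in time. In particular there is no periodic state with Gaussian, exponential or algebraic tails (Theorem~\ref{liouville}).
\end{itemize}

Most rigorous work on this flow concerns kinetic equations. Matthies and Theil \cite{MT} determined the long-time behaviour of a sheared Fokker--Planck equation and excluded equilibria of exponential type for the rescaled hard sphere Boltzmann equation. Self-similar heating of Maxwell molecules is studied in \cite{JNV1,BNV,DL}. For hard spheres James, Nota and Vel\'azquez \cite{JNV2} predicted that the temperature grows like $t^2$, and Kepka \cite{Kep} proved asymptotics of this type for hard potentials near a hot Maxwellian. The passage from particles to these equations is discussed in \cite{JQW}. A kinetic limit on bounded time intervals cannot, however, decide whether a fixed finite system keeps heating.

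At the particle level, Bunimovich and Spohn \cite{BS} proved the existence of the Green--Kubo viscosity for two discs in equilibrium. Result A is an instance of Fermi acceleration, which Loskutov, Ryabov and Akinshin \cite{LRA} conjectured for chaotic billiards with moving boundaries. Gelfreich and Turaev \cite{GT} constructed particular accelerating orbits. The closest statement about typical orbits known to us is due to De Simoi and Dolgopyat \cite{DD}: in dispersing Fermi--Ulam models, which have one degree of freedom, almost every orbit is unbounded under a mild regularity condition. We know of no earlier proof of A for any $N$.

Our tools come from the theory of hard balls in equilibrium. We use monotone quadratic forms \cite{LW}, the Katok--Strelcyn theory \cite{KS}, and the method of counting returns from the local ergodic theorem of Sinai and Chernov \cite{SC,KSS,BCST}. The link between neutral vectors and groups of rotations is due to Sim\'anyi and Sz\'asz \cite{SS,Sim02}. The exclusion of separating hypersurfaces by a volume estimate follows the strategy of Sim\'anyi \cite{Sim09} and uses the growth of their normals found in \cite{CS}.

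The equilibrium theorems themselves do not apply. Under shear the walls of the billiard move and the phase space has infinite volume. Moreover the Sinai--Chernov Ansatz, the last ingredient in the proof of the Boltzmann--Sinai hypothesis \cite{Sim13}, is not available. We replace it by a weaker property, which we prove without induction on $N$: neutral vectors are almost everywhere tangent to any given hypersurface. We also replace the Hopf argument by a perimeter estimate which never follows an orbit above a fixed energy.

Section~\ref{sec:omd} sets up the dynamics. Result A is stated and proved in Section~\ref{sec:main}, and result B in Section~\ref{sec:liou}. Section~\ref{sec:concl} lists what remains open. Three auxiliary statements are proved in the Appendix.

\section{Objective molecular dynamics}\label{sec:omd}

We rescale time so that $|\mu|=1$. Note that $A^2=0$. The centre of mass moves freely, so we take positions and velocities in
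\[
\V=\Big\{q\in(\R^d)^N:\ \sum_i q_i=0\Big\},\qquad n=\dim\V=d(N-1).
\]
The matrix $A$ acts on $\V$ componentwise, and $\theta=\frac12|w|^2$ with $w=v-Aq$.

\begin{definition}
A \emph{wall} is a triple $k=(i,j,m)$ with $i<j$ and $m\in\Z^d$. We put
\[
\pi_kq=q_i-q_j,\qquad g_k=\pi_kq-(\Id+tA)m,\qquad \dot g_k=\pi_kv-Am=\pi_kw+Ag_k,
\]
and call $|g_k|-\sigma$ the \emph{gap} of $k$. The phase space $M_t$ consists of all $(q,v)\in\V\times\V$ for which every gap is positive at time $t$. An orbit moves freely until a gap closes. If only one gap closes and $g_k\cdot\dot g_k<0$, a \emph{collision} takes place:
\begin{equation}\label{law}
v^+=v^-+\lambda\,\pi_k^*g_k,\qquad \lambda=-\sigma^{-2}g_k\cdot\dot g_k^->0 .
\end{equation}
Any other contact, multiple or grazing, is \emph{singular} and ends the orbit. An orbit is \emph{regular} on a time interval if it has no singular contact and locally finitely many collisions there.
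\end{definition}

Since $|(\Id+tA)m|\ge1>2\sigma$ for $m\ne0$, different walls with small gaps belong to different pairs $(i,j)$.

Let $\Gamma$ be the orthogonal projection of $(\Z^d)^N$ to $\V$. The translations
\begin{equation}\label{sym}
(q,v)\mapsto\big(q+(\Id+tA)\gamma,\ v+A\gamma\big),\qquad\gamma\in\Gamma,
\end{equation}
preserve the dynamics and $w$. We work modulo these translations and identify small balls with their projections. Then $\{\theta\le E\}$ is bounded and has finite Lebesgue measure, which we denote by $\vol$. The family of walls is $1$-periodic in time, and $F^j$ denotes the flow map from time $0$ to time $j\in\Z$. Almost no orbit has a contact at an integer time.

The origin of time plays no role in our arguments. The reversal $(t,q,v)\mapsto(-t,q,-v)$ only changes the sign of $\mu$, so every statement has a time-reversed version.

\begin{proposition}\label{basic}
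\begin{enumerate}
\item Between collisions $\dot w=-Aw$. A collision changes $|w|$ by at most $1$.
\item Collisions do not accumulate in finite time as long as $\theta$ is bounded.
\item If $N\sigma<1$, then $\theta(t)\le Ce^{Ct}(1+\theta(0))$ along every orbit.
\end{enumerate}
\end{proposition}

The proof is in the Appendix. We turn to the evolution of a tangent vector $(\xi,\eta)$, where $\xi$ is the variation of $q$ and $\eta$ that of $v$. Between collisions $\dot\xi=\eta$ and $\dot\eta=0$. Differentiating \eqref{law} and the collision time gives
\begin{equation}\label{lin}
\xi^+=R\xi^-,\qquad\eta^+=R(\eta^-+\Theta\xi^-),\qquad\Theta=\lambda\,\pi_k^*P^*P\pi_k .
\end{equation}
Here $R$ is the orthogonal reflection along $\pi_k^*g_k$, and $P$ projects $\R^d$ onto $g_k^\perp$ along $\dot g_k^-$. This is the usual billiard formula, because each wall is at rest in a suitable Galilean frame. The flow is therefore symplectic and preserves volume. The form $Q=\xi\cdot\eta$ satisfies
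\begin{equation}\label{mono}
\tfrac{\mathrm d}{\mathrm dt}|\xi|^2=2Q,\quad \dot Q=|\eta|^2\quad\text{between collisions},\qquad Q^+\ge Q^- .
\end{equation}
Hence $Q$ is nondecreasing and $|\xi|$ is a convex function of time.

If $Q$ has the same value at both ends of an interval, then $\eta\equiv0$ there, and we call the vector \emph{neutral} on that interval. Let $\Ne^+(x)$ and $\Ne^-(x)$ be the spaces of vectors at $x$ which are neutral in the whole future and the whole past, respectively. A point with a regular orbit is \emph{sufficient} if $\Ne^+(x)\cap\Ne^-(x)=\{0\}$.

For a fixed finite sequence of walls the flow is analytic and semialgebraic. We use the following facts, see \cite{BCR}; (S2) combines \cite{Bur} with \cite[3.2.39]{Fed}. The $(2n-1)$-dimensional Hausdorff measure $\Ha$ is called area. On hypersurfaces, ``almost every'' refers to $\Ha$.
\begin{itemize}
\item[(S1)] A semialgebraic null set $S\subset\R^{2n}$ lies in a proper algebraic set. Outside a closed semialgebraic set of dimension at most $2n-2$, the sets $S$ and $\overline S$ coincide and form an analytic hypersurface.
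\item[(S2)] If $S$ is also bounded, then $\Ha(S)<\infty$, and the $\delta$-neighbourhood of any closed $S'\subset\overline S$ has volume $2\delta\,\Ha(S')+o(\delta)$.
\item[(S3)] The Zariski closure of the image of a ball under an analytic semialgebraic map is irreducible. Its dimension is the maximal rank of the map, and it does not change if the ball is shrunk.
\end{itemize}

For a hypersurface $\{\psi=0\}$ we put $\chi=\nabla_q\psi\cdot\nabla_v\psi$. Transport by a free flight of duration $t$ replaces $\chi$ by $\chi-t|\nabla_q\psi|^2$. Along a graph $v=f(q)$ the derivative of $\psi$ in the direction $e=\nabla_v\psi$ is
\begin{equation}\label{cross}
\mathrm d\psi(e,Df\,e)=\chi+e\cdot Df\,e .
\end{equation}

\begin{lemma}\label{sing}
\begin{enumerate}
\item Let $W\subset M_0$ be an $n$-dimensional $C^1$ manifold whose nonzero tangent vectors have $Q\ge0$ and $\xi\ne0$. Then almost no point of $W$ has a singular contact in the future.
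\item The same holds on an analytic hypersurface with $\chi<0$.
\item Let $S\subset M_0$ be a semialgebraic set of points with a singular contact in the future. Then $\vol S=0$. At $\Ha$-almost every point of $S$ we have $\chi>0$, and there is no singular contact in the past.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a finite sequence of collisions and prolong the flight after the last one indefinitely. Since $|\xi(t)|\ge|\xi(0)|$, the map $(t,x)\mapsto(t,q(t))$, $x\in W$, is a local diffeomorphism along this flight. The preimage of an intersection of two walls has dimension $n-1$, so its projection to $W$ is null. The preimage of one wall has dimension $n$, and grazing contacts are critical points of its projection to $W$. Sard's theorem applies.

(2) As $\chi<0$, at any given point there is a symmetric positive definite $B$ with $B\nabla_v\psi=-\nabla_q\psi$. The graph of $B$ is tangent to the hypersurface. By continuity the hypersurface is locally foliated by manifolds as in (1).

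(3) The set $S$ is null by (1), applied to the planes $\{v=\mathrm{const}\}$. Let $J\subset S$ be a connected analytic hypersurface. By (2), $\chi\ge0$ on $J$, and this remains true after a short free flight. Thus $\chi>0$ wherever $\nabla_q\psi\ne0$. If $\nabla_q\psi$ vanished on all of $J$, then $J$ would contain an open piece of a plane $\{v=\mathrm{const}\}$, contradicting (1). By analyticity $\chi>0$ almost everywhere. The last claim is (2) with time reversed.
\end{proof}

\section{The hard sphere dynamics}\label{sec:main}

By Lemma~\ref{sing} almost every forward orbit avoids singular contacts. It is then regular on a maximal interval $[0,t_+)$.

\begin{theorem}\label{main}
Let $N\ge2$, $d\ge2$, $0<\sigma<\frac12$ and $\mu\ne0$. For almost every initial condition in $M_0$,
\[
\limsup_{t\to t_+}\theta(t)=\infty .
\]
If $N\sigma<1$, then moreover $t_+=\infty$ almost everywhere.
\end{theorem}

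\begin{remark}
\begin{enumerate}
\item For $N\sigma\ge1$ a chain of spheres can wind around the cell and be squeezed by the shear, and we do not exclude $t_+<\infty$. In that case the energy is unbounded by Proposition~\ref{basic}. At every density the substance of the theorem is that the global orbits of bounded energy form a null set.
\item This null set is in general not empty. Spheres which move parallel to $\alpha$ in separate lanes have constant energy.
\item The peculiar velocity of the centre of mass typically grows linearly for trivial reasons. It is not part of $\theta$.
\end{enumerate}
\end{remark}

Let $K$ be the essential closure of the set of orbits with $\theta\le E$. We show that $K$ is empty by showing that it cannot have a boundary.
\begin{enumerate}
\item In subsection~\ref{ss:neutral} we describe the neutral vectors of bounded orbits.
\item In subsection~\ref{ss:cuts} we use this to estimate how often singularities cut a wave front.
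\item In subsection~\ref{ss:local} we show that sufficient points do not lie on $\partial K$.
\item In subsection~\ref{ss:interface} we show that $\partial K$ has no smooth piece.
\item In subsection~\ref{ss:end} Baire's theorem produces such a piece unless $K=\emptyset$.
\end{enumerate}

\subsection{Neutral vectors}\label{ss:neutral}

For $\emptyset\ne I\subsetneq\{1,\dots,N\}$ let $P_I(v)=\sum_{i\in I}\beta\cdot v_i$. We call $v$ \emph{resonant} if $P_I(v)=0$ for some $I$. For a wall $k$ let $G_k\cong SO(d)$ be the group of affine maps of $v$ which rotate $\pi_kv-Am$ and fix the component of $v$ in $\ker\pi_k$. At a collision with $k$, the velocities $v^-$ and $v^+$ lie in one orbit of $G_k$. The next lemma is a known fact, cf.~\cite{SS}; the Appendix contains a short proof.

\begin{lemma}\label{trans}
Consider a family of walls $k=(i,j,m)$ whose pairs form a connected graph on $\{1,\dots,N\}$, and let $c\in\V$ satisfy $\pi_kc=Am$ for all of them. Then the closed group generated by the $G_k$ is transitive on every sphere with centre $c$.
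\end{lemma}

Suppose that the orbit of $x=(q,v)$ has at least $j$ collisions, with walls $k_1,\dots,k_j$. The velocity $V_j$ after the $j$th collision is an analytic function near $x$, and $V_0=v$. By \eqref{mono}, $\ker\partial_qV_j$ consists of those $\xi$ for which $(\xi,0)$ is neutral through these collisions. Let $Z_j(x)\subset\V$ be the Zariski closure of $V_j(B\times\{v\})$, where $B$ is a small ball about $q$.

We call $x$ \emph{exceptional}, and write $x\in Y^+$, if for some $j\ge0$ and some $I$ one of the following holds:
\begin{equation}\label{exc}
P_I(v)=0;\qquad \operatorname{rank}\partial_qV_j(x)<\dim Z_j(x);\qquad P_I(V_j(x))=0\ \text{ but }P_I|_{Z_j(x)}\not\equiv0 .
\end{equation}
The set $Y^-$ is defined by time reversal. For fixed $I$ and $k_1,\dots,k_j$, each condition defines a semialgebraic set $Y$, because the conditions on $Z_j$ can be expressed through points $(q',v)$ arbitrarily close to $x$. By analyticity,
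\begin{equation}\label{flatnull}
\{q:(q,v)\in Y^+\}\ \text{ is null for every nonresonant }v .
\end{equation}
So $Y^+$ is a countable union of semialgebraic null sets $Y$.

By \eqref{lin}, a neutral vector has $\pi_k\xi\parallel\dot g_k$ at every collision. A small translation along it shifts the collision times and changes neither the normals nor the velocities. It therefore preserves $V_j$, $\ker\partial_qV_j$ and $Z_j$. For each of the sets $Y$ we conclude that
\begin{equation}\label{ruled}
x\in Y,\ \zeta\in\Ne^+(x)\quad\Longrightarrow\quad x+s\zeta\in Y\ \text{ for small }|s| .
\end{equation}

\begin{lemma}\label{frame}
Let $x=(q,v)\notin Y^+$ have a regular future of bounded energy, and let $\Ne^+(x)\ne\{0\}$. Then there is $c\in A\Gamma$ such that $\pi_kc=Am$ for every wall $k=(i,j,m)$ hit in the future, and $\Ne^+(x)=\R\,(v-c,0)$.
\end{lemma}

\begin{proof}
By \eqref{lin} the space $\{\eta=0\}$ evolves into the graph of a symmetric nonnegative matrix $B$, with $B^+=R(B^-+\Theta)R$ at collisions. The range of $\partial_qV_j$ is the range of $B^+$ at the $j$th collision. It contains $R(\operatorname{range}\Theta)=\pi_{k_j}^*\big((\dot g_{k_j}^+)^\perp\big)$, the tangent space of the orbit $G_{k_j}V_j$.

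Hence, if a polynomial vanishes on $V_j(\,\cdot\,,v)$, so do its derivatives along the generators of $G_{k_j}$. This group is connected and preserves degrees, so $Z_j$ is $G_{k_j}$-invariant. Since $V_{j-1}\in G_{k_j}V_j$, we obtain
\begin{equation}\label{chain}
\{v\}=Z_0\subset Z_1\subset Z_2\subset\cdots .
\end{equation}

Suppose that after the $j$th collision some set $I$ of particles never meets its complement. From then on $\frac{\mathrm d}{\mathrm dt}\sum_{i\in I}w_i=-\mu P_I(V_j(x))\,\alpha$ is constant. It vanishes because $w$ is bounded. As $x\notin Y^+$, the form $P_I$ vanishes on $Z_j$, hence at $v$, a contradiction. So the pairs which collide infinitely often form a connected graph.

By (S3) the chain \eqref{chain} becomes constant, say equal to $Z$. As $x\notin Y^+$, we have $\dim Z=n-\dim\Ne^+(x)<n$. Among the walls hit after that moment choose a spanning tree. There is $\gamma\in\Gamma$ with $\pi_k\gamma=m$ for the walls of the tree; let $c=A\gamma$. By Lemma~\ref{trans} the proper algebraic set $Z$ is a finite union of spheres about $c$. Being irreducible, it is one sphere. Its radius is positive, because $\dot g_k\ne0$ at collisions. Thus $\dim\Ne^+(x)=1$.

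For every $j\ge1$ the orbit $G_{k_j}V_j(x)$ lies in $Z$. So $|u+Am-\pi_{k_j}c|$ is constant as $u$ runs through a sphere of positive radius about $0$, where $m$ belongs to $k_j$. This forces $\pi_{k_j}c=Am$. All walls which are hit are therefore at rest in the frame moving with velocity $c$, and the time shift $(v-c,0)$ in this frame is neutral.
\end{proof}

\begin{proposition}\label{neutral}
\begin{enumerate}
\item A point $x\notin Y^+\cup Y^-$ with a regular orbit of bounded energy is sufficient.
\item Let $J\subset M_0$ be an analytic hypersurface. Then $\Ne^+(p)\subset T_pJ$ for almost every $p\in J$ which has a regular future of bounded energy.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the autonomous billiard which has only the walls with $Am=0$, and put $y=(\beta\cdot q_i)_{i}$. At a collision $y\cdot\dot y$ increases by $\lambda(\beta\cdot g_k)^2$. Hence
\begin{equation}\label{virial}
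\tfrac{\mathrm d^2}{\mathrm dt^2}|y|^2\ge2|\dot y|^2
\end{equation}
in the sense of distributions. If $c=0$ in Lemma~\ref{frame}, then the future of $x$ is an orbit of this billiard. Along it $|v|$ is constant, and $|y|=|v-w|$ is bounded.

(1) Otherwise Lemma~\ref{frame} applies in both time directions and gives parallel vectors $v-c^+$ and $v-c^-$. Their $\beta$-components are those of $v$, which do not all vanish. So $c^+=c^-$, and by \eqref{sym} we may take $c^\pm=0$. Then $|y|^2$ is convex and bounded on $\R$, and \eqref{virial} gives $\dot y=0$. This makes $v$ resonant, a contradiction.

(2) Let $Y$ be one of the sets defined by \eqref{exc}. Near almost every $p\in J\cap Y$ the set $Y$ is a hypersurface with $T_pY=T_pJ$, since transversal intersections have no area. For these $p$ the claim follows from \eqref{ruled}.

For $p\notin Y^+$ we use Lemma~\ref{frame}. There are countably many $c$, and by \eqref{sym} it suffices to treat $c=0$. In the autonomous billiard consider the points with a regular future on which $|v|,|y|\le r$. This set is forward invariant and has finite volume modulo $\{\gamma\in\Gamma:A\gamma=0\}$. On it the bounded convex function $|y|^2$ is nonincreasing, hence constant along almost every orbit by Poincar\'e recurrence. By \eqref{virial} the set is null.

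If $p=(q,v)\in J$ has $c=0$, then $(q+sv,v)$ belongs to such a null set for all small $|s|$. The map $(p,s)\mapsto(q+sv,v)$ is a local diffeomorphism wherever $(v,0)\notin T_pJ$. So $(v,0)\in T_pJ$ for almost all of these $p$.
\end{proof}

\subsection{Wave fronts and singularities}\label{ss:cuts}

Fix $E>0$. Let $K\subset M_t$ be the support of the restriction of $\vol$ to the points whose orbit is regular on $\R$ with $\theta\le E$, and let $\Omega=M_t\setminus K$. Regular orbit segments define local diffeomorphisms, so they preserve $K$ and $\Omega$. Since $\theta\le E$ on $K$, the orbit of a point of $K$ is, in each time direction, either regular or ends in a singular contact.

Choose $E'$ so that one collision cannot raise the energy from at most $E+1$ to $E'$. An orbit which starts below the level $E+1$ and exceeds it has \emph{exit times} $\tau$ immediately after the first passage. By this we mean that there is no contact at time $\tau$, that $\theta(\tau)>E+1$, and that $\theta\le E'$ on $[0,\tau]$.

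We work in small concentric balls $U\Subset U'\Subset M_0$. There is $\tau_0\in(0,1)$ such that the orbits from $U'$ keep all gaps above $\tau_0$ for $|t|\le\tau_0$. With $L=1/\tau_0$, tangent vectors at points of $U'$ satisfy
\begin{equation}\label{lip}
Q(\tau_0)\le0\quad\Longrightarrow\quad|\eta(0)|\le L|\xi(0)| .
\end{equation}
The parameter $\delta$ is always small, and constants do not depend on it.

\begin{definition}\label{def:cut}
A point $x\in U$ has a \emph{$\delta$-cut} at time $t_*>0$ if there is a continuous curve $(x^s)_{0\le s\le1}$ in $M_0$, of class $C^1$ for $s<1$, with $x^0=x$ and the following properties.
\begin{enumerate}
\item[(i)] For $s<1$ the orbit of $x^s$ is regular on $[0,t_*]$, and the vector $\partial_sx^s$ satisfies $|\xi(0)|\le\delta$ and $Q(t)\le0$ for $t<t_*$.
\item[(ii)] The orbit of $x^1$ ends in a singular contact at time $t_*$, after finitely many collisions.
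\item[(iii)] The orbit of $x$ has $\theta\le E'$ on $[0,t_*]$.
\end{enumerate}
The \emph{order} of the cut, or of the singular contact, is $t_*$ plus the number of collisions of $x^1$.
\end{definition}

The position $q^s(t)$ is continuous and piecewise $C^1$, with $\partial_sq^s=\xi^s$. So (i) and \eqref{mono} give
\begin{equation}\label{shadow}
|q^s(t)-q^{s'}(t)|\le|s-s'|\sup_{r<1}|\xi^r(t)|\le\delta|s-s'|\qquad(0\le t\le t_*).
\end{equation}
In particular $t_*>\tau_0$, and by \eqref{lip} the curve has length at most $(1+L)\delta$. Sets defined by the existence of cuts are projections of Borel sets, hence measurable.

Let $S_T$ be the set of points of $U'$ with a future singular contact of order less than $T$. Only finitely many sequences of walls occur, so $S_T$ is semialgebraic. A point with a regular future does not belong to $\overline{S_T}$.

A \emph{disc} of radius $r$ at $(q,v)$ is a subset of $M_t$ of one of two kinds. It is either the \emph{vertical} disc $\{q\}\times\overline B(v,r)$, or the graph of a $C^1$ map $f$ on $\overline B(q,r)$ with $f(q)=v$ and $\xi\cdot Df\,\xi\le0$ for all $\xi$. At an exit time the vertical disc of radius $r_0=\sqrt{2E+2}-\sqrt{2E}$ lies in $\Omega$.

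\begin{lemma}\label{pull}
Let the orbit of $x=(q,v)\in U$ be regular with $\theta\le E'$ on $[0,\tau]$, where $\tau\ge1$. Let $D$ be a disc of radius $r>\delta$ at $x(\tau)$. If $x$ has no $\delta$-cut before time $\tau$, then there is a $C^1$ map $f$ on $B(q,\delta)$ with $f(q)=v$ whose graph is carried into $D$ by regular orbits.

Instead of $r>\delta$ it suffices that $r>\epsilon\delta$, if $|\xi(\tau-1)|\le\epsilon\delta$ along all curves from $x$ which satisfy \textup{(i)} with $t_*=\tau$.
\end{lemma}

\begin{proof}
Let $W\subset M_0$ be the manifold of points which regular orbits carry into the relative interior of $D$. Its tangent vectors have $Q\le0$ on $[0,\tau]$. The parameter of $D$ varies at a rate of at most $|\xi(\tau-1)|\le|\xi(0)|$. For a graph this holds because $|\xi|$ is nonincreasing. For a vertical disc it holds because $|\xi|$ is convex and vanishes at $\tau$ with slope $-|\eta(\tau)|$.

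The projection of $W$ to the positions is thus a local diffeomorphism, and it suffices to lift the radial segments of $B(q,\delta)$ to $W$. Suppose that a lift $(x^s)_{0\le s<1}$ of $s\mapsto q+se$, $|e|<\delta$, does not extend to $s=1$. By \eqref{lip} it converges to a point $x^1\in U'$. Its image at time $\tau$ converges to an interior point of $D$.

All $x^s$ with $s<1$ have the same number of collisions before $\tau$. The orbit of $x^1$ cannot have more, since collisions persist under perturbation. By \eqref{shadow} it has no contact at time $\tau$. So either $x^1\in W$ and the lift extends, or $x^1$ has a singular contact before $\tau$ and $x$ has a $\delta$-cut. Both are excluded.
\end{proof}

For a large constant $C_0$ we define $\phi_\delta(t,x)=0$ if $\theta>E'$, and otherwise
\begin{align*}
\phi_\delta(t,x)={}&\delta^{-1}\,\mathbf 1\{\text{two gaps are at most }C_0\delta\}\\
&+\delta^{-1/2}\,\mathbf 1\{\text{some $k$ has gap at most $C_0\delta$ and }|g_k\cdot\dot g_k|\le C_0\sqrt\delta\}.
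\end{align*}
The vectors $g_k,g_l$ of two different pairs are independent linear coordinates. So the two events have volumes $O(\delta^2)$ and $O(\delta^{3/2})$. As the flow preserves volume,
\begin{equation}\label{crude}
\vol\mathcal A(\delta)\le C\delta,\qquad\text{where }\ \mathcal A(\delta)=\Big\{x\in M_0:\int_{-1}^1\phi_\delta(t,x(t))\dd t\ge\tfrac12\Big\}.
\end{equation}

\begin{lemma}\label{near}
Suppose that $x$ has a cut at time $t_*$ with $|q^1-q^0|\le\delta$ on $I=[t_*-\sqrt\delta,t_*]$. Then $\int_I\phi_\delta(t,x(t))\dd t\ge\frac12$. In particular $F^{\lfloor t_*\rfloor}x\in\mathcal A(\delta)$.
\end{lemma}

\begin{proof}
After a translation \eqref{sym} the speed of $x$ is bounded on $I$. If two gaps of $x$ are $O(\delta)$ at one time in $I$, they remain so for a time $\delta$, and the claim follows. This covers multiple contacts.

Let $x^1$ graze the wall $k$, and let $I'\subset I$ be the part covered by its last flight. The gap of $k$ along $x$ is $O(\delta)$ on $I'$. If $|I'|\le\delta$ this follows from the bounded speed of $x$. Otherwise the closeness of the positions bounds the speed of $x^1$ on $I'$, and along $x^1$ we have $|g_k|^2=\sigma^2+|\dot g_k|^2(t-t_*)^2$.

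If $I'\ne I$, the last flight of $x^1$ starts on a wall other than $k$, and two gaps of $x$ are $O(\delta)$. The same holds if $x$ hits a wall other than $k$ during $I'$. In the remaining case $x$ moves freely on an interval of length $\frac12\sqrt\delta$ in $I=I'$. There $|g_k|^2$ is a quadratic polynomial with oscillation $O(\delta)$, so its derivative is $O(\sqrt\delta)$.
\end{proof}

The next estimate takes the place of the Sinai--Chernov Ansatz.

\begin{proposition}\label{tail}
Let $\mathcal B(\delta,T)$ be the set of all $F^{\lfloor t_*\rfloor}x$, where $x\in U$ has a $\delta$-cut of order at least $T$ at time $t_*$. Then
\[
\lim_{T\to\infty}\limsup_{\delta\to0}\delta^{-1}\vol\mathcal B(\delta,T)=0 .
\]
\end{proposition}

\begin{proof}
We shift time by $\lfloor t_*\rfloor$, so that $t_*\in[0,1)$, and use \eqref{sym} to keep $q^0(t_*)$ bounded. Fix a small $\varepsilon\in(0,\tau_0)$.

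\emph{Step 1: three walls.} Suppose that three gaps of $x$ fall below $\varepsilon$ during $[t_*-\varepsilon,t_*]$. Then they are at most $C\varepsilon$ on this whole interval. By Lemma~\ref{near} such cuts contribute a volume of at most
\[
2\int_{-1}^1\!\int\phi_\delta\,\mathbf 1\{\text{three gaps are at most }C\varepsilon\}\dd x\dd t .
\]
After division by $\delta$, the upper limit of this as $\delta\to0$ tends to zero with $\varepsilon$. For the grazing term a second small gap gives a factor $\varepsilon$. For the other term we need that a third wall meets $\{|g_k|=|g_l|=\sigma\}$ in a relatively null set. This holds because its vector is either independent of $g_k,g_l$ or of the form $\pm g_k\pm g_l+b(t)$, and $d\ge2$. It remains to prove the claim, for fixed $\varepsilon$, for all other cuts.

\emph{Step 2: reduction to a hypersurface.} For these cuts the orbits of $x^0$ and $x^1$ meet at most two walls during $[t_*-\varepsilon,t_*)$. Their collisions are those of two separate pairs or of three balls in $\R^d$. The number of collisions of three equal balls in $\R^d$ is bounded by a constant $j_0$ \cite{BFK}. So both orbits are free on a common interval $[u,u+\varepsilon']$, where $\varepsilon'=\varepsilon/(6j_0+3)$ and $u\in\varepsilon'\Z\cap[-1,1]$.

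We may fix $u$ and estimate the volume of the set of all $x^0(u)$. By \eqref{shadow},
\begin{equation}\label{close}
|x^0(u)-x^1(u)|\le C_\varepsilon\delta .
\end{equation}
Moreover $x^1(u)$ lies in a fixed bounded semialgebraic set $S\subset M_u$ of points which have a singular contact within time $1$, after at most $j_0$ collisions.

\emph{Step 3: fronts are almost tangent to $S$.} Let $\kappa>0$. We claim that almost every $p\in\overline S$ has a neighbourhood $O_p$ with the following property. If $x^1(u)\in O_p$, the order is large and $\delta$ is small, then
\begin{equation}\label{kappa}
\dist(x^0(u),S)\le\kappa\delta .
\end{equation}
We may assume that $S$ is a hypersurface near $p$, with signed distance function $\psi$. By Lemma~\ref{sing} and Proposition~\ref{neutral}, there are two possibilities for almost every $p$. Either its past is regular until it exceeds the energy $E'$ at some time $u-T_1$, or its past is regular with $\Ne^-(p)\subset T_pS$.

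In the second case there is $T_1$ such that every nonzero vector $\zeta$ at $p$ with $Q(u)\le0$ satisfies
\begin{equation}\label{tangent}
|\mathrm d\psi(\zeta)|<\kappa\,|\xi(u-T_1)| .
\end{equation}
Indeed, the unit vectors with $Q(u)\le0$ which violate \eqref{tangent} form compact sets that decrease with $T_1$. A vector in their intersection has bounded $\xi$ in the past. By \eqref{mono} it has $Q\equiv0$ there, so it lies in $\Ne^-(p)$. Then $\mathrm d\psi(\zeta)=0$, which gives $\xi=0$ and $\zeta=0$. So the intersection is empty.

In both cases we choose $u-T_1$ without collision. The excess of energy, respectively \eqref{tangent}, then persists near $p$, and so does the number of collisions in $[u-T_1,u]$. A cut of large order with $x^1(u)$ near $p$ therefore starts before time $u-T_1$. Orbits near $p$ stay away from the walls for a fixed time after $u$, so by \eqref{shadow} the whole curve $x^s(u)$ lies within $O(\delta)$ of $x^1(u)$. In the first case this contradicts (iii). In the second case we integrate \eqref{tangent} along the curve and obtain \eqref{kappa}.

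Finitely many $O_p$ cover $\overline S$ up to a closed set of area at most $\kappa$. By \eqref{close}, \eqref{kappa} and (S2), for large $T$ the points $x^0(u)$ fill a volume of at most $2\kappa(\Ha(S)+C_\varepsilon)\delta+o(\delta)$. As $\kappa$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Sufficient points}\label{ss:local}

Let $x_*\in K$ be sufficient. Choose $a\ge1$ such that $\pm a$ are not collision times and no nonzero vector at $x_*$ is neutral on $[-a,a]$. We take $U'$ centred at $x_*$ and so small that its orbits are regular with $\theta<E+1$ on $[-a,a]$. Shrinking it further, we find $\omega<1$ such that on $U'$
\begin{equation}\label{hyp}
Q(a)\le0\ \Rightarrow\ |\xi(a)|\le\omega|\xi(-a)|,\qquad Q(-a)\ge0\ \Rightarrow\ |\xi(-a)|\le\omega|\xi(a)| .
\end{equation}
We also find $c_0>0$ such that vectors $(\xi,\eta)$ and $(\xi,\eta')$ at any two points of $U'$ satisfy
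\begin{equation}\label{transv}
Q(-a)\ge0\ge Q'(a)\quad\Rightarrow\quad\xi\cdot(\eta-\eta')\ge c_0|\xi|^2 .
\end{equation}
Indeed, at $x_*$ the equality $|\xi(a)|=|\xi(-a)|$ in \eqref{hyp}, or $\xi\cdot(\eta-\eta')=0$ in \eqref{transv}, makes the vectors neutral on $[-a,a]$, hence zero. Compactness and continuity give the rest.

The following lemma is our only use of Pesin theory. It is proved in the Appendix.

\begin{lemma}\label{pesin}
Almost every point $(q,v)\in K\cap U$ lies on the graph of a $C^1$ map $f$, defined near $q$, which is contained in $K$ and satisfies $\xi\cdot Df\,\xi\ge0$.
\end{lemma}

\begin{proposition}\label{local}
Every sufficient point $x_*\in K$ is an interior point of $K$.
\end{proposition}

\begin{proof}
\emph{Step 1: the volume of cut points.} Let $\mathcal D(\delta,T)$ be the set of points of $U$ with a $\delta$-cut of order at least $T$, forward or backward in time. We claim that
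\begin{equation}\label{Dest}
\vol\mathcal D(\delta,0)\le C\delta,\qquad\lim_{T\to\infty}\limsup_{\delta\to0}\delta^{-1}\vol\mathcal D(\delta,T)=0 .
\end{equation}
Consider a curve from $x$ which satisfies (i). Suppose that $F^jx\in U$ for exactly $\rho$ integers $j\in[0,t_*]$. At such a visit with $j\le t_*-1$ the whole curve lies in $U'$, by \eqref{shadow} on $[j,j+\tau_0]$. We apply \eqref{hyp} on disjoint intervals $[j-a,j+a]$ and obtain
\begin{equation}\label{contr}
|\xi(t)|\le\epsilon_\rho\delta\quad\text{for }\max(0,t_*-1)\le t\le t_*,
\end{equation}
where $\epsilon_\rho\le1$ decays exponentially in $\rho$.

For a forward cut Lemma~\ref{near} now gives $F^{\lfloor t_*\rfloor}x\in\mathcal A(\epsilon_\rho\delta)$. For fixed $\rho$ this point determines $x$, namely as the $\rho$th most recent visit to $U$. So the points $x$ with a given $\rho$ have volume at most $C\epsilon_\rho\delta$ by \eqref{crude}. If the order is at least $T$, their volume is also at most $\vol\mathcal B(\delta,T)$. We sum over $\rho$ and use Proposition~\ref{tail}. Backward cuts are treated in the same way, and \eqref{Dest} follows.

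\emph{Step 2: long fronts in $K$ and $\Omega$.} Call $(q,v)$ a \emph{$\delta$-centre of $\Omega$} if it lies on a $C^1$ graph over $B(q,\delta)$ which is contained in $\Omega\cap U'$ and whose tangent vectors have $Q(a)\le0$. Define $\delta$-centres of $K$ likewise, with $K\cap U'$ and $Q(-a)\ge0$. These graphs are $L$-Lipschitz by \eqref{lip}.

Almost every $x\in\Omega\cap U$ without a forward $\delta$-cut is a $\delta$-centre of $\Omega$. If $x$ has an exit time, this time exceeds $a$, and we apply Lemma~\ref{pull} to the vertical disc of radius $r_0$. Otherwise we may assume that $x$ is recurrent. As $\Omega$ is open, infinitely many returns carry a vertical disc in $\Omega$ of some radius $r(x)$. By \eqref{contr} Lemma~\ref{pull} applies at a late return.

Similarly, almost every $x\in K\cap U$ without a backward $\delta$-cut is a $\delta$-centre of $K$. Here we reverse time and use the returns to a set on which the graphs of Lemma~\ref{pesin} have a fixed radius.

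There is $c_1>0$ such that
\begin{equation}\label{sep}
|x-x'|\ge c_1\delta\quad\text{for all $\delta$-centres $x$ of $K$ and $x'$ of $\Omega$}.
\end{equation}
To see this, let $f,f'$ define the two graphs, and let $|x-x'|<c_1\delta<\delta/2$. By \eqref{transv} the map $f-f'$ is strongly monotone on $\overline B(q,\delta/2)$, with constant $c_0$. Its value at $q$ has norm at most $(1+L)c_1\delta$. For small $c_1$ it points outwards on the boundary, so it has a zero. This would be a point of $K\cap\Omega$.

\emph{Step 3: finite perimeter.} Let $r=c_1\delta/2$. By Step 2, in every ball $B(z,r)\subset U$ either the part in $K$ or the part in $\Omega$ belongs to $\mathcal D(\delta,0)$, up to a null set. For a standard mollifier $\varphi_r$ this gives
\[
|\nabla(\varphi_r*\mathbf 1_K)(z)|\le Cr^{-2n-1}\vol\big(\mathcal D(\delta,0)\cap B(z,r)\big).
\]
By \eqref{Dest} the integral of the right-hand side stays bounded as $\delta\to0$. So $K$ has finite perimeter in $U$.

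By De Giorgi's theorem \cite[Section 3.5]{AFP}, the measure $|D\mathbf 1_K|$ is the area on the reduced boundary $\partial^*K\subset K$. Up to zero area this set lies on countably many $C^1$ hypersurfaces. At each of its points the blow-up of $K$ is a half-space. On any $C^1$ hypersurface, the boundary of this half-space is almost everywhere the tangent plane.

\emph{Step 4: boundary points require late cuts.} We claim that for almost every $p\in\partial^*K\cap U$,
\begin{equation}\label{dens}
c(p):=\inf_T\liminf_{\delta\to0}\delta^{-2n}\vol\big(\mathcal D(\delta,T)\cap B(p,(2+L)\delta)\big)>0 .
\end{equation}
Fix a large $T$ and let $\delta\to0$. If $p$ has a regular orbit, all cuts in $B(p,c_1\delta/2)$ have order at least $T$. As in Step 3, asymptotically half of this ball lies in $\mathcal D(\delta,T)$.

Now let $p$ have a singular contact in the future. By (S1) and Lemma~\ref{sing} we may assume that its past is regular. We may also assume that for all large $T$ the set $\overline{S_T}$ agrees near $p$ with one hypersurface $\{\psi=0\}$, that $\chi(p)>0$, and that $K$ blows up to $\{\mathrm d\psi_p<0\}$.

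Let $\epsilon>0$ be small. The points of $B(p,\epsilon\delta)$ have no backward cut of order less than $T$. If almost all points of $K$ in this ball lie in $\mathcal D(\delta,T)$, we have the required bound. Otherwise one of them is a $\delta$-centre of $K$. On its graph we move the position by $\delta/2$ in the direction $\nabla_v\psi(p)$. By \eqref{cross} we reach a $\frac\delta2$-centre $x'$ of $K$ with $\psi(x')\ge c_2\delta$.

For small $c_3>0$ consider the ball $B(x',c_1c_3\delta)$. All but a vanishing fraction of it lies in $\Omega$. By \eqref{sep} it contains no $c_3\delta$-centre of $\Omega$, so almost all its points in $\Omega$ have a forward $c_3\delta$-cut. They are too far from $\{\psi=0\}$ for this cut to have order less than $T$. Hence they lie in $\mathcal D(\delta,T)$.

The constants $\epsilon,c_2,c_3$ do not depend on $T$, so \eqref{dens} holds. A singular contact in the past is treated in the same way, with the roles of $K$ and $\Omega$ exchanged.

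\emph{Step 5: the perimeter vanishes.} Let $\Sigma$ be the part of $\partial^*K\cap U$ on a compact piece of a $C^1$ hypersurface. Then $\Ha(\Sigma\cap B(z,r))\le Cr^{2n-1}$. By Fubini's theorem and Fatou's lemma, for every $T$,
\[
\int_\Sigma c\dd\Ha\le C\limsup_{\delta\to0}\delta^{-1}\vol\mathcal D(\delta,T).
\]
Now \eqref{Dest} and \eqref{dens} give $\Ha(\Sigma)=0$. So $\mathbf 1_K$ is almost everywhere constant in $U$. Since $K$ is a support and $x_*\in K$, the constant is $1$. Since $K$ is closed, $U\subset K$.
\end{proof}

\subsection{Smooth interfaces}\label{ss:interface}

\begin{proposition}\label{interface}
Let $U'\Subset M_0$ be a ball without resonant velocities. Let $\psi$ be analytic on $U'$, with $\nabla\psi\ne0$ and $J=\{\psi=0\}\ne\emptyset$. Then $K\cap U'\ne\{\psi\le0\}$.
\end{proposition}

\begin{proof}
Suppose that $K\cap U'=\{\psi\le0\}$. If $\nabla_q\psi\equiv0$ on $J$, then $J$ contains an open piece of a plane $\{v=\mathrm{const}\}$. By Lemma~\ref{sing}, \eqref{flatnull} and Proposition~\ref{neutral}, almost every point of this piece is sufficient. This contradicts Proposition~\ref{local}.

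So $\nabla_q\psi\ne0$ somewhere on $J$. We move the origin of time slightly, reverse time if necessary and shrink $U'$. Then $\chi\le-c<0$ on $U'$ and $\nabla\psi$ is bounded. By Lemma~\ref{sing} almost every point of $J$ has a regular future. We centre $U\Subset U'$ at such a point, and take $U'$ so small that its orbits are regular with $\theta<E+1$ on $[0,1]$.

By \eqref{cross} and \eqref{lip} we may also assume that there is $C_1$ with the following property. If $z\in U$ and $\psi(z)>0$ is small, then every graph of radius $C_1\psi(z)$ through $z$ provided by Lemma~\ref{pull} meets $J$. Finally, there is $c_4>0$ such that for $z\in U$ with $\psi(z)>\delta$ the vertical disc of radius $c_4\delta$ at $z$ lies in $\Omega$.

We now choose integers $l,T_0$ and a ball $U_1\Subset U$ centred on $J$.

\emph{Case 1: there is $T_0$ such that no $F^j$ with $j>T_0$ maps a point of $J\cap U$ into $U$.} We put $l=0$ and take any $U_1$.

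\emph{Case 2: there are $p\in J\cap U$ with $F^lp\in U$ and $l$ arbitrarily large.} Since $K$ is invariant, $\psi\circ F^l=h\psi$ near $p$, with a smooth $h>0$. The Hamiltonian vector field $X=(\nabla_v\psi,-\nabla_q\psi)$ therefore satisfies
\[
DF^l\,X(p)=h(p)^{-1}X(F^lp).
\]
The vector $X(p)$ has $Q=-\chi\ge c$, so $|\xi(l)|^2\ge2cl$ by \eqref{mono}. Thus $h(p)\le C/\sqrt l$. We fix $p$ and $l$ with $2C_1h(p)<c_4$ and put $T_0=l$. We choose $U_1$ about $p$ such that $2C_1h<c_4$ on $U_1$, that $F^lU_1\subset U$, and that $\theta<E+1$ on $[0,l]$ along orbits from $U_1$.

In both cases the layer
\[
\Lambda=\{z\in U_1:\delta<\psi(z)<2\delta\}
\]
has volume at least $c_5\delta$. By Poincar\'e recurrence almost every $z\in\Lambda$ exceeds the energy $E+1$ or returns to $\Lambda$ at an integer time after $T_0$. Let $\tau(z)$ be the first such return. If the level $E+1$ is exceeded earlier, let $\tau(z)$ instead be an exit time preceding any such return. Then $\tau(z)\ge l+1$.

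We claim that $z'=F^lz$ has a $C_1\psi(z')$-cut at a time $t_*<\tau(z)-l$. Otherwise we apply Lemma~\ref{pull} to $z'$, with a vertical disc at $z(\tau)$, and find a point of $J\cap U'$ near $z'$ which is carried into this disc. At an exit we take the radius $r_0$. At a return in Case 2 we take the radius $c_4\delta>C_1\psi(z')$. These discs lie in $\Omega$, whereas $J\subset K$. At a return in Case 1 we take a disc of fixed radius inside $U$, which contradicts the choice of $T_0$. This proves the claim.

Note that $C_1\psi(z')\le C\delta$. If the cut has order less than $T$, then $z'$ is within $O(\delta)$ of both $J$ and $S_T$. Since $\Ha(J\cap\overline{S_T})=0$, these points have volume $o(\delta)$.

For the other points $F^{l+\lfloor t_*\rfloor}z\in\mathcal B(C\delta,T)$. If two of them have the same image, one is a return of the other to $\Lambda$ before time $\tau$, hence at a time at most $T_0$. So each image has at most $T_0+1$ preimages, and
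\[
c_5\delta\le o(\delta)+(T_0+1)\vol\mathcal B(C\delta,T).
\]
For large $T$ this contradicts Proposition~\ref{tail}.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{main}}\label{ss:end}

Suppose that $K\subset M_0$ is not empty. It has positive volume, so it meets a product $O$ of a ball of contact-free positions and a connected component of the nonresonant velocities. The set $O$ is connected and $\theta$ is unbounded on it. Hence $\partial K\cap O\ne\emptyset$.

By Propositions~\ref{neutral} and~\ref{local}, every point of $\partial K$ has a singular contact or lies in $Y^+\cup Y^-$. So $\partial K$ is covered by countably many proper algebraic sets. By Baire's theorem there are a ball $B\subset O$ and one of these sets, $Z$, such that $\emptyset\ne\partial K\cap B\subset Z$.

The ball $B$ meets $\Omega$. It also meets the interior of $K$, because $\vol(K\cap B)>0$ and $\partial K$ is null. It stays connected when we remove the set of dimension at most $2n-2$ which (S1) associates with $Z$. So $\partial K\cap B$ contains a point near which $Z$ is an analytic hypersurface. Locally each side of $Z$ lies entirely in $K$ or entirely in $\Omega$, and both alternatives occur. This contradicts Proposition~\ref{interface}. Thus $K=\emptyset$ for every $E$.

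The points with a regular future on which $\theta\le E$ form a forward invariant set of finite volume. As the flow is injective and preserves volume, almost all of them have a regular past with $\theta\le E$ as well. So this set is null. The theorem now follows from parts (2) and (3) of Proposition~\ref{basic}.\qed

\section{The Liouville equation}\label{sec:liou}

A solution of the Liouville equation is a family of measurable functions $f_t$ on $M_t$ such that, for all $s<t$, we have $f_t(x(t))=f_s(x(s))$ for almost every orbit which is regular on $[s,t]$. The cell changes periodically, so time-periodic solutions play the role of steady states. The next theorem is a particle counterpart of the absence of steady states for the sheared kinetic equations in \cite{MT}. It assumes nothing about the form of the density.

\begin{theorem}\label{liouville}
Let $N,d,\sigma,\mu$ be as in Theorem~\ref{main}. Suppose that a solution of the Liouville equation satisfies $|f_t|\le\Psi(\theta)$ for all $t\ge0$, where $\Psi(E)\to0$ as $E\to\infty$. Then $f_t=0$ almost everywhere for all $t\ge0$. In particular no nontrivial time-periodic solution tends to zero uniformly as $\theta\to\infty$.
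\end{theorem}

\begin{proof}
For almost every $x$ we have $|f_0(x)|=|f_t(x(t))|\le\Psi(\theta(t))$ at all rational times $t\in[0,t_+)$. By Theorem~\ref{main} the energy is unbounded along these times, so $f_0(x)=0$. The same argument applies from any initial time.
\end{proof}

\section{Conclusion}\label{sec:concl}

Without shear, every energy shell of a hard sphere gas is invariant. We have shown that an arbitrarily weak shear leaves no invariant set of positive volume below any energy, whatever the number of spheres. Unbounded viscous heating is thus a property of the reversible equations of motion, and it needs no kinetic limit.

The result is qualitative. We have not shown that $\theta(t)\to\infty$, and the law $\theta\sim t^2$ suggested by kinetic theory \cite{JNV2} remains open for the particle system. We have also not excluded periodic densities which are integrable without tending to zero at high energy. To treat them by the present method one would need a version of Proposition~\ref{tail} without the energy cut-off $E'$.

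\section{Appendix: Proofs of Proposition~\ref{basic} and Lemmas~\ref{trans} and~\ref{pesin}}

\begin{proof}[Proof of Proposition~\ref{basic}]
(1) In free flight $\dot w=-Av=-Aw$. A collision preserves $|\dot g_k|$ and the component of $w$ in $\ker\pi_k$. Since $\pi_kw=\dot g_k-Ag_k$, it changes $|\pi_kw|$, and hence $|w|$, by at most $2\sigma$.

(2) We adapt a classical monotone quantity, cf.~\cite{Ill}. Suppose that collisions accumulate as $t\uparrow t_1$ while $\theta$ is bounded. Then $v$ is bounded by Gronwall's inequality, and $q(t)$ has a limit $q(t_1)$. Eventually only walls with $|g_k(t_1)|=\sigma$ are hit. The vector $r=q(t)-q(t_1)+(t_1-t)v$ is constant between collisions, and $\pi_kr=g_k(t)-g_k(t_1)+(t_1-t)\dot g_k$. As $g_k\cdot(\dot g_k^++\dot g_k^-)=0$, at a collision
\[
|r^+|^2-|r^-|^2=2\lambda(t_1-t)\,g_k(t)\cdot\big(g_k(t)-g_k(t_1)\big)\ge0 .
\]
But $r\to0$. So eventually $r\equiv0$ and there are no collisions, a contradiction.

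(3) If $N\sigma<1$, no chain of touching spheres in $\R^d$ joins a sphere to one of its images. Given a configuration, choose one touching cluster from each class of translates. Let $b_i$ be the centre of the image of sphere $i$ in the chosen cluster. Then $\pi_kb=g_k$ for every wall in contact.

The space of pairs $(t,q)$ is compact modulo the symmetries. A partition of unity gives a smooth invariant field $b(t,q)$ with $g_k\cdot\pi_kb\ge1$ at every contact. A collision increases $b\cdot w$ by at least $\lambda$, and changes $\theta$ by $-\lambda\,g_k\cdot Ag_k\le\lambda$. So $\theta-b\cdot w$ does not increase at collisions. Between them its derivative is at most $C(1+\theta)$, and Gronwall's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{trans}]
We may take $c=0$. A move on the edge $(i,j)$ replaces $v_i,v_j$ by any two antipodal points of the sphere with diameter $[v_i,v_j]$. In particular it can exchange them. As the graph is connected, each orbit is invariant under permutations, hence under moves on all pairs.

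Let $N\ge3$ and choose $v$ in a given compact orbit with $|v_N|$ minimal. Suppose that $v_N\ne0$. Minimality under the moves $(i,N)$ forces $v_i\in\R v_N$ for all $i$. If $v_i\ne v_j$ for some $i,j<N$, a move on $(i,j)$ would destroy this property without changing $v_N$. So $v_i=-v_N/(N-1)$ for $i<N$, and an exchange lowers $|v_N|$, a contradiction.

Thus $v_N=0$. Repeating the argument with the remaining particles we reach $(u,-u,0,\dots,0)$, and $u$ can be rotated freely.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{pesin}]
We use the following case of the invariant manifold and absolute continuity theorems of Katok and Strelcyn \cite[Parts I and II]{KS}.

\smallskip
\emph{Let $G:\mathcal L\to\mathcal L'$ be a $C^2$ diffeomorphism of bounded open sets in $\R^{2n}$, and let $\nu$ be a finite absolutely continuous invariant measure. Let $\Delta$ be the distance to $\partial\mathcal L\cup\partial\mathcal L'$. Assume that $\nu\{\Delta<\epsilon\}\le C\epsilon$ and that the first two derivatives of $G^{\pm1}$ are bounded by $C\Delta^{-C}$. Then $\nu$-almost every $x$ lies on a $C^1$ manifold $W(x)$ which is tangent to the sum $E^u(x)$ of the Oseledets spaces with positive exponents, and $|G^{-j}x'-G^{-j}x|\to0$ for $x'\in W(x)$. Any given Lebesgue null set is null in $W(x)$ for $\nu$-almost every $x$.}
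\smallskip

Divide each orbit into \emph{links} at its collisions and at the integer times. By periodicity and \eqref{sym} we may assume that a link lies in the time interval $[0,1]$ and starts in a fixed fundamental cell. It is determined by the labels of its two ends and by the point $(q,v)$, at time $0$, of the straight line which carries it.

Up to sets of lower dimension, the links with $\theta<E+1$ form finitely many bounded open semialgebraic subsets of $\R^{2n}$. We place these at positive distance from each other. Let $G$ send a link to the next one, and let $\mathcal L$ be the open set on which this map is defined and analytic. Then $G$ is semialgebraic and injective, and it preserves volume by \eqref{lin}.

Let $\nu$ be Lebesgue measure restricted to the links of those orbits which visit $K\cap U$ at an integer time. The bound on $\nu\{\Delta<\epsilon\}$ follows from (S2). The bounds on the derivatives follow from the \L{}ojasiewicz inequality \cite[Section 2.6]{BCR}. We identify points of $U$ with links which start at an integer time.

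By Birkhoff's theorem $\nu$-almost every orbit of $G$ visits $U$ with positive frequency. By \eqref{hyp} every vector $(\xi,0)\ne0$ then has a positive forward exponent, so $\dim E^u\ge n$. A vector of $E^u$ tends to zero in the past, so it has $Q\ge0$ at all times. If $Q(0)=0$, it is neutral in the past and has constant length there, so it is zero. Hence $Q$ is positive definite on $E^u(x)$ and $\dim E^u(x)=n$. Near $x$ the manifold $W(x)$ is therefore a graph with $\xi\cdot Df\,\xi\ge0$.

It remains to show that this graph lies in $K$. Its points $x'$ have a regular past with $\theta<E+1$, and $\dist(F^{-j}x',K)\to0$. Among all points with such a bounded past, those which are not backward recurrent form a null set. So for almost every $x$, almost every point of the graph is a limit of its own backward iterates and lies in $K$. Since $K$ is closed, it contains the whole graph.
\end{proof}

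\end{document}
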